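\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Transformations of Ramanujan's Cubic Type]{The Fifteen Transformations\\ of Ramanujan's Cubic Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F03; Secondary 33C05, 39B32}

\begin{abstract}
Ramanujan's cubic transformation of ${}_2F_1$, and the transformations of degrees $2,4,5$ that Maier derived with it from the covering $X_0(N^2)\to X_0(N)$, have the form $h(R(x))=A\cdot h(x^N/S(x))$. Here $R$ is rational, $S$ is a polynomial of degree at most $N$, and $A$ is algebraic. All equations of this form are determined whose solution is transcendental but satisfies an algebraic differential equation. Up to M\"obius transformations there are exactly fifteen pairs $(R,S)$, of degrees $2,3,4,5,8$. No modularity is assumed. If the parameter may range over a curve of any genus, the possible degrees are those with radical $2,3,5,6,7,10$ or $13$, the least genus is that of $X_0(N\rad N)$, and only finitely many essentially different functions occur. Maier's sextic and septic transformations are the only ones of their degrees in genus one.
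\end{abstract}

\maketitle

\section{Introduction}

After a change of variable, Ramanujan's cubic transformation~\cite{Borwein} says that $h(z)={}_2F_1(\frac13,\frac13;1;-27z)$ satisfies
\[
h\bigl(x(1+9x+27x^2)\bigr)=(1+9x+27x^2)^{-1/3}\,h\Bigl(\frac{x^3}{1+9x+27x^2}\Bigr).
\]
Maier~\cite{Maier07} traced this identity to the covering $X_0(9)\to X_0(3)$. His main theorem gives one identity of the same shape in each degree $N=2,3,4,5$. For $N=6,7$ he found analogues whose parameter lies on a curve of genus one. We determine all identities of this shape, without assuming that they come from modular curves or even from linear differential equations.

A \emph{substitution of degree $N\ge2$} is a holomorphic germ $\phi(z)=cz^N+\cdots$, $c\ne0$, of an algebraic function. Its \emph{genus} is that of the field $\C(z,\phi)$. Two substitutions are \emph{equivalent} if they are conjugate by a M\"obius transformation fixing $0$. For each holomorphic algebraic germ $A$ with $A(0)=1$, the equation
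\begin{equation}\label{eq:main}
h(z)=A(z)\,h(\phi(z)),\qquad h(0)=1,
\end{equation}
has a unique holomorphic solution, an infinite product. Call $\phi$ \emph{admissible} if, for some $A$, this solution is transcendental and \emph{differentially algebraic}, i.e., satisfies a nontrivial polynomial equation in $z,h,h',h'',\dots$. Algebraic solutions must be set aside, since every $\phi$ has them: take $A=h/(h\circ\phi)$.

The degree $[\C(z,\phi):\C(\phi)]$ is at least $N$. Call $\phi$ \emph{tight} if it equals $N$, as it does in Maier's six identities. The tight substitutions of genus zero are those with a parametrization
\begin{equation}\label{eq:RS}
z=R(x),\qquad \phi=x^N/S(x),
\end{equation}
where $R$ is a rational function with a simple zero at $0$, and $S$ is a polynomial of degree at most $N$ with $S(0)\neq0$.

Our main result, Theorem~\ref{thm:fifteen}, is that \emph{up to equivalence the admissible substitutions \eqref{eq:RS} are exactly the fifteen in Table~\ref{tab}}. The multipliers $A$ that go with them are given by~\eqref{eq:A}. In particular, $8$ is the only degree above $5$. Theorems~\ref{thm:one} and~\ref{thm:all} treat tight substitutions of positive genus. Theorem~\ref{thm:loose} drops tightness when $h$ satisfies a second-order linear equation, and shows that the largest degree with rational arguments is then $25$. Here is a sample consequence; its case $a=16$ is Maier's quadratic identity.

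\begin{proposition}\label{prop:sample}
Let $a\in\C^\times$ not be a root of unity, and define $h$ by $h(0)=1$ and
\[
h\bigl(x(1+ax)\bigr)=\frac1{1+ax}\,h\Bigl(\frac{x^2}{1+ax}\Bigr).
\]
Then $h$ is differentially algebraic if and only if $a\in\{-2,2,4,16\}$.
\end{proposition}

\begin{table}
\caption{The fifteen substitutions $R(x)\mapsto x^N/S(x)$. In each row $z=R(x)$ is a Hauptmodul for $G$. The group $\Gamma_0(D;M)$ is $\Gamma_0(DM)$ extended by the Atkin--Lehner involutions $w_p$, $p\mid M$. The four starred rows arise in the proof as coverings of unstarred ones.}\label{tab}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l|}
\hline
$N$&$G$&$R$&$S$\\ \hline
2&$\Gamma_0(2)$&$xS$&$1+16x$\\
&$\Gamma_0(2;3)$&$xS$&$1+4x$\\
&$\Gamma_0(2;7)$&$xS$&$1+2x$\\
&$\Gamma_0(6)\ *$&$xS$&$1-2x$\\
&$\Gamma_0(4)$&$x(1+4x)$&$1+8x$\\
&$\Gamma_0(8)$&$x(1+2x)$&$1+4x$\\
&$\Gamma_1(8)\ *$&$x(1-x)/(1+x)$&$1$\\ \hline
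3&$\Gamma_0(3)$&$xS$&$1+9x+27x^2$\\
&$\Gamma_0(3;2)$&$xS$&$1+3x+9x^2$\\
&$\Gamma_0(6)\ *$&$xS$&$1-3x+3x^2$\\ \hline
4&$\Gamma_0(2)$&$x(1+4x)(1+8x)^2$&$(1+4x)^2(1+8x)$\\
&$\Gamma_0(4)$&$x(1+2x)(1+4x+8x^2)$&$(1+4x)(1+4x+8x^2)$\\ \hline
5&$\Gamma_0(5)$&$xS$&$1+5x+15x^2+25x^3+25x^4$\\
&$\Gamma_1(5)\ *$&$x\,\frac{1-2x+4x^2-3x^3+x^4}{1+3x+4x^2+2x^3+x^4}$&$1$\\[2pt] \hline
8&$\Gamma_0(2)$&$x(1+2x)(1+4x)^4(1+4x+8x^2)$&$(1+2x)^4(1+4x)(1+4x+8x^2)$\\ \hline
\end{tabular}
\end{table}

What we claim as new is the completeness of the table, rather than its individual rows. The ten rows for groups $\Gamma_0(D)$ belong to Maier's later tabulation~\cite{Maier09} of the rationally parametrized modular equations for those groups, and several define towers of Elkies~\cite{Elkies}. The rows for $\Gamma_1(5)$ and $\Gamma_1(8)$ are classical continued fraction identities~\cite{ChanHuang,Duke}. Iterations related to the remaining rows occur in \cite{CCS,CGSZ}. Cooper, Guillera, Straub and Zudilin~\cite{CGSZ} searched several parametric families of such equations numerically for arithmetic solutions; see Remark~\ref{rem:CGSZ}.

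Sections \ref{sec:series} and~\ref{sec:unif} are preparatory, and reduce the problem to one about Fuchsian groups. The first adapts methods of the theory of differential transcendence, developed for rational substitutions in \cite{BB,DFM,HS}. The role of the Schwarzian derivative in hypergeometric identities was stressed in~\cite{AM}. The second uses Margulis's commensurator theorem, as do \cite{CFN,Mochizuki}. The classification occupies Sections \ref{sec:groups} and~\ref{sec:key}. Section~\ref{sec:explicit} verifies the table and proves Proposition~\ref{prop:sample}, and Section~\ref{sec:ext} records what is left open. An appendix lists the Hauptmoduln used.

\section{Series and Derivations}\label{sec:series}

By B\"ottcher's theorem there is a local coordinate $q$ at $z=0$, unique up to a root of unity, with $\phi(z(q))=z(q^N)$. Put
\[
q=e^{2\pi i\tau},\qquad \theta=q\,d/dq,\qquad w=\theta z,\qquad \gamma(\tau)=N\tau .
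\]
Let $\cP$ be the field of convergent Puiseux series in $q$, let $\cK\subset\cP$ be the algebraic closure of $\C(z)$, and let $\sigma$ be the automorphism $u\mapsto u\circ\gamma$ of $\cP$. A prime denotes $d/dz$. Then $\sigma z=\phi$, $\sigma\cK=\cK$, $\theta\sigma=N\sigma\theta$ and $\sigma w=\phi'w/N$. Inspection of the lowest nonconstant term shows that for $u\in\cP^\times$ and $\lambda\in\C$,
\begin{equation}\label{eq:eigen}
\sigma u=\lambda u\quad\Longrightarrow\quad u\in\C\ \text{ and }\ \lambda=1 .
\end{equation}
So the only eigenvalue of $\sigma$ on differentials $u\,dq/q$ is $N$, and on quadratic differentials it is $N^2$. A differential is called algebraic if it lies in $\cK\,dz$.

\begin{lemma}\label{lem:periods}
{\rm(a)} Let $y\in\cP$. If $dy$ is algebraic and $\sigma y-\lambda y\in\cK$ for a real $\lambda\ne N$, then $y\in\cK$.

{\rm(b)} Let $y_1,\dots,y_r\in\cP^\times$ satisfy $y_j/\sigma y_j\in\cK$, and let $\kappa_1,\dots,\kappa_r\in\C$ be linearly independent over $\Q$. If $\omega=\sum\kappa_j\,dy_j/y_j$ is algebraic, then every $y_j\in\cK$.
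\end{lemma}

\begin{proof}
For $B=\Q,\R,\C$, let $\mathcal H(B)$ be the direct limit of the groups $H^1(X\setminus\Sigma,B)$, where $X$ runs over the curves of the function fields in $\cK$, and $\Sigma$ over finite sets. An algebraic differential $\omega$ has a period class $[\omega]\in\mathcal H(\C)$. For $c\in\mathcal H(\R)$ there is a unique algebraic differential $\omega_c$ with at most simple poles, real residues, and $\operatorname{Im}[\omega_c]=2\pi c$. (Choose a differential of the third kind with the required residues, and correct it by a holomorphic one.) The map $c\mapsto\omega_c$ is linear and injective, and commutes with $\sigma$. Hence $\sigma$ has no real eigenvalue other than $N$ on $\mathcal H(\R)$.

In (a) this gives $[dy]=0$, so $y\in\cK$. In (b) put $a_j=y_j/\sigma y_j$ and $b_j=[da_j/a_j]/2\pi i\in\mathcal H(\Q)$. Then $(1-\sigma)[\omega]/2\pi i=\sum\kappa_jb_j$. Fix $j$. Applying a suitable $\Q$-linear map $\C\to\Q$ to the coefficients gives $c\in\mathcal H(\Q)$ with $(1-\sigma)c=b_j$. So $(1-\sigma)\omega_c=da_j/a_j$. Thus $\omega_c-dy_j/y_j$ and $\operatorname{Re}[\omega_c]$ are $\sigma$-invariant, and both vanish. Therefore $dy_j/y_j$ is algebraic, with simple poles and periods in $2\pi i\Q$. A power of $y_j$ is then a rational function on a curve.
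\end{proof}

\begin{proposition}\label{prop:schwarz}
Suppose the solution $h$ of \eqref{eq:main} is transcendental and differentially algebraic. Then $w,\theta w$ are algebraically independent over $\cK$, the Schwarzian derivative $\{\tau,z\}$ lies in $\cK$, and $h=\alpha\cdot(w/z)^\kappa$ with $\alpha\in\cK$ and $\kappa\in\Q^\times$.
\end{proposition}

\begin{proof}
We use the following observation.

$(\dagger)$ Let $\mathcal E=\sigma\mathcal E$ be a field with $\C\subset\mathcal E\subset\cP$. If $y\in\cP$ is algebraic over $\mathcal E$ and $\sigma y-\lambda y\in\mathcal E$ for some $\lambda\in\C^\times$, then $y\in\mathcal E$.

Indeed, the mean $\bar y$ of the conjugates of $y$ satisfies the same equation as $y$, so $y-\bar y$ is constant by~\eqref{eq:eigen}.

\emph{Step 1.} Put $z_k=\theta^kz$, $\cF_k=\cK(z_1,\dots,z_k)$ and $\cF=\bigcup\cF_k$. Since $N^k\sigma z_k=\theta^k\phi\in\phi'z_k+\cF_{k-1}$, we have $\sigma\cF_k=\cF_k$. Let $n$, $1\le n\le\infty$, be the first index with $z_n$ algebraic over $\cF_{n-1}$. If $n$ is finite then $z_n\in\cF_{n-1}$; for $n\ge2$ this follows from $(\dagger)$ applied to $z_n/z_1$. So in every case $\cF$ is the field of rational functions over $\cK$ in the independent variables $z_k$, $1\le k<n$.

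For $0\le j\le n-2$, define a $\cK$-linear derivation $\Lambda_j$ of $\cF$ by imposing
\begin{equation}\label{eq:Lambda}
\Lambda_j\theta^ku=k(k-1)\cdots(k-j)\,\theta^{k-j}u
\end{equation}
for $u=z$ and $1\le k<n$. The formula says that $\Lambda_j$ acts on $\sum_k(\theta^ku)t^k/k!$ as $t^{j+1}d/dt$. By the chain rule, if it holds for $u=z$ up to a given index, then it holds up to that index for every $u$ with $u'\in\cK$. Taking $u=\phi$ gives
\begin{equation}\label{eq:comm}
\Lambda_j\sigma=N^{-j}\sigma\Lambda_j
\end{equation}
on the generators, hence on $\cF$.

In fact \eqref{eq:Lambda} holds for all $k\geq1$. Suppose it holds below some $k\ge n$, and let $\epsilon$ be the difference of its two sides at index $k$, for $u=z$. For $u=\phi$ the difference is $\phi'\epsilon$, so \eqref{eq:comm} gives $N^{k-j}\sigma\epsilon=\phi'\epsilon$. That is, $\sigma(\epsilon/w)=N^{j+1-k}\epsilon/w$, and $\epsilon=0$ by~\eqref{eq:eigen}.

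Since $\Lambda_j$ kills $z_1,\dots,z_j$ but not $z_{j+1}$, an element killed by all the $\Lambda_j$ lies in $\cK$. If $n=2$, this makes $dw/w=(z_2/z_1^2)\,dz$ algebraic, and Lemma~\ref{lem:periods}(b) gives the contradiction $w\in\cK$. If $4\le n<\infty$, the derivation $[\Lambda_1,\Lambda_{n-2}]$ acts as $\pm(n-3)t^nd/dt$. It kills $\cF_{n-1}$ but not $z_n$, which is absurd. Hence $n\in\{1,3,\infty\}$.

\emph{Step 2.} The series $v_k=\theta^k\log h$, $k\ge1$, are algebraically dependent over $\cF$, and
\begin{equation}\label{eq:v}
N^k\sigma v_k=v_k-\theta^k\log A .
\end{equation}
Take the first $k$ with $v_k$ algebraic over $\cF(v_1,\dots,v_{k-1})$. By $(\dagger)$, $v_k$ lies in this field. For $j<k$, differentiating \eqref{eq:v} shows that $y=\partial v_k/\partial v_j$ satisfies $N^{k-j}\sigma y=y$, so $y=0$. Hence $v_k\in\cF$.

Suppose $k\ge2$. If $n=1$, Lemma~\ref{lem:periods}(a) gives $v_{k-1}\in\cK$. If $n\ge3$, applying $\Lambda_1$ to \eqref{eq:v} and using \eqref{eq:eigen} gives $k(k-1)v_{k-1}=\Lambda_1v_k\in\cF$. Both contradict the choice of $k$. So $v_1\in\cF$.

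If $n=1$, Lemma~\ref{lem:periods}(b) would now make $h$ algebraic. So $n\ge3$. Applying the $\Lambda_j$ to \eqref{eq:v} with $k=1$ gives $\Lambda_0v_1=v_1$, $\Lambda_1v_1=2\kappa$ for a constant $\kappa$, and $\Lambda_jv_1=0$ for $j\ge2$. Thus every $\Lambda_j$ kills $v_1/z_1-\kappa z_2/z_1^2$, and $dh/h-\kappa\,dw/w$ is algebraic. Since $h\notin\cK$, Lemma~\ref{lem:periods}(b) shows first that $\kappa\in\Q$, and then that $hw^{-\kappa}\in\cK$ and $\kappa\ne0$. So $w$ is differentially algebraic in $z$, which forces $n=3$. Finally, $\{\tau,z\}=(3z_2^2-2z_1z_3)/2z_1^4$ is killed by $\Lambda_0$ and $\Lambda_1$.
\end{proof}

\begin{remark}
It follows that for admissible $\phi$, the multipliers giving transcendental, differentially algebraic solutions are exactly
\begin{equation}\label{eq:A}
A(z)=\frac{\alpha(z)}{\alpha(\phi(z))}\left(\frac{N\phi(z)}{z\,\phi'(z)}\right)^{\kappa},
\end{equation}
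where $\kappa\in\Q^\times$ and $\alpha$ is a holomorphic algebraic germ with $\alpha(0)=1$.
\end{remark}

\begin{remark}\label{rem:converse}
Let $z=q+\cdots$ be a Hauptmodul for a group $G$ commensurable with $\Gamma=PSL(2,\Z)$, with local parameter $q$ at $i\infty$. Then $z(\tau)\mapsto z(N\tau)$ is admissible. For $w^{1/2}$ solves $y''+\frac12\{\tau,z\}y=0$, so $h=(w/z)^{1/2}$ satisfies a second-order linear equation over $\C(z)$. It is transcendental because the weight-two automorphy factors of $G$ give $w$ infinitely many branches.
\end{remark}

\section{Uniformization}\label{sec:unif}

Throughout this section, except in Lemma~\ref{lem:degree}, $\phi$ is admissible. For nonconstant $u\in\cK$ put
\[
Q(u)=\{\tau,u\}=Q(z)\,(dz/du)^2+\{z,u\}\in\cK,
\]
and let $K=\C(z,Q(z))$. For a Fuchsian group $G$, write $X_G$ for the compactification of $G\backslash\HH$, and $G^\gamma=\gamma^{-1}G\gamma$.

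\begin{proposition}\label{prop:unif}
$K$ contains $\C(X_G)$ for some group $G$ commensurable with $\Gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: removing apparent singularities.} Let $\cG$ be the group of $\C$-automorphisms of $\cK$ commuting with $Q$. It contains $\sigma$ and $U=\operatorname{Gal}(\cK/K)$. Let $\cP_t$ be the field of convergent Puiseux series in a new variable $t$, with automorphism $\mu:t^r\mapsto e^{2\pi ir}t^r$. A \emph{chart} is a $\C$-embedding $\iota:\cK\to\cP_t$ such that $\iota Q(u)=\{t,\iota u\}$ for all $u$, and $\mu\iota\cK=\iota\cK$. A chart defines an element $c_\iota=\iota^{-1}\mu\iota$ of $\cG$. It also defines a valuation, hence a \emph{centre} on the curve of each function field in $\cK$. The group $\cG$ permutes the charts, so the set $C$ of all powers of all $c_\iota$ is stable under conjugation.

We claim that $Cz$ is finite. Two charts $\iota,\iota_1$ with the same centre on the curve of $K$ differ on $K$ by a change of variable $\nu$ in $\cP_t$. The Schwarzian condition forces $\nu t=at/(1+bt)$, so $\nu$ commutes with $\mu$. As $\iota_1\in\nu\iota U$, the elements $c_\iota,c_{\iota_1}$ are conjugate under $U$. Since $\langle c_\iota\rangle z$ and all $U$-orbits are finite, each centre contributes finitely many elements to $Cz$. At all but finitely many points, $Q(s)$ is holomorphic for a local parameter $s\in K$. There the equation $\{t,s\}=Q(s)$ is solved by a local coordinate $t$. This gives a chart sending $K$ to Laurent series, for which $c_\iota\in U$. The claim follows.

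Next, the normal subgroup $\mathcal N=\langle C\rangle$ has $\mathcal Nz$ finite. This is a variant of Dietzmann's lemma in group theory. Let $F=Cz$ have $m$ elements. Since $Cgz=gCz$ for $g\in\cG$, the elements of $C$ have only finitely many restrictions to $F$. A long enough word in $C$ therefore has $m!$ letters that agree on $F$ with a single $c\in C$. Move these to the right end, conjugating the other letters as they are passed. Because $\langle c\rangle z\subset F$, their product sends $z$ to $c^{m!}z=z$, and they can be deleted. So $\mathcal Nz$ is reached by words of bounded length, and is finite.

The symmetric functions of $\mathcal Nz$ are fixed by $\mathcal N$ and $U$. So the field $K_0$ of $\mathcal N$-invariant elements of $K$ is larger than $\C$. Both $K_0$ and $K_0\,\sigma K_0$ are closed under $Q$, and every chart sends them to Laurent series.

\emph{Step 2: the orbifolds.} Let $X^\circ,Y^\circ$ be the sets of centres of charts on the curves of these two fields. They have finite complements. Give a centre with local parameter $s$ the order $e=\operatorname{ord}_t\iota s$. This positive integer is determined by $Q(s)=(1-e^{-2})/2s^2+\cdots$, and is almost always $1$. The group $\operatorname{Gal}(\cK/K_0)\subset\cG$ is transitive on the extensions of each place of $K_0$, and likewise for $\sigma K_0$. So the inclusion and $\sigma$ induce two finite orbifold coverings $Y^\circ\to X^\circ$.

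The point $q=0$ is not in $X^\circ$, since $Q(s)=1/2s^2+\cdots$ there. Hence $X^\circ$ is $G\backslash\C$ or $G\backslash\HH$. Let $\tilde\tau$ be the uniformizing coordinate. Its Schwarzian derivative is meromorphic on the compact curve, and its two pullbacks to $Y^\circ$ differ by an automorphism of $\C$ or $\HH$. So $(\{\tilde\tau,u\}-Q(u))\,du^2$ is $\sigma$-invariant, hence zero. Thus $\tilde\tau$ is a M\"obius function of $\tau$.

In the Euclidean case, the parabolic monodromy about $q=0$ is a translation, so $\tilde\tau$ is affine in $\tau$ and $G$ is infinite cyclic or dihedral. Then $d\tau$ is algebraic, contrary to $w\notin\cK$. So we are in the hyperbolic case. Placing the cusp $q=0$ at $\tilde\tau=i\infty$, we may assume $\tilde\tau=\tau+ib$ with $b$ real. Since $\sigma\tilde\tau=N\tilde\tau-(N-1)ib$ must preserve $\HH$, we get $b=0$. Hence $K_0=\C(X_G)$, and $\gamma$ commensurates $G$.

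The group $G$ contains a nonzero rational translation, so $\langle G,\gamma\rangle$ is not discrete. By Margulis's theorem~\cite[Ch.~IX]{Margulis}, a lattice in $PSL(2,\R)$ with nondiscrete commensurator is arithmetic. As $G$ has a cusp at $i\infty$, some affine map $\delta$ conjugates it to a group commensurable with $\Gamma$. The conjugates of the translation and of $\gamma$ lie in the commensurator $PGL^+(2,\Q)$ of $\Gamma$. This forces $\delta$ to be rational, so $G$ itself is commensurable with $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $\phi$ be tight, put $E=\C(z,\phi)$, and let $y\in\cK$ be a Laurent series in $q$ with $E(y)=E(\sigma y)$. Then the minimal polynomials of $y$ over $\C(z)$ and of $\sigma y$ over $\C(\phi)$ remain irreducible over $E$.
\end{lemma}

\begin{proof}
Let $d$ be their common degree. The field $\C(\phi,\sigma y)$ consists of Laurent series in $q^N$, so $z$ has degree at least $N$ over it. Thus $[E(\sigma y):\C(\phi)]\ge Nd$, and $[E(y):E]=[E(\sigma y):E]\ge d$.
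\end{proof}

\begin{proposition}\label{prop:haupt}
If $\phi$ is admissible and tight, then $z(\tau)$ is a Hauptmodul for a group $G$ commensurable with $\Gamma$. The group $H=G\cap G^\gamma$ has index $N$ in $G$ and in $G^\gamma$, and $\C(z,\phi)=\C(X_H)$.
\end{proposition}

\begin{proof}
Write $Q=Q(z)$. Then $\sigma Q=Q/\phi'^2+\{z,\phi\}$, an affine relation over $E$. By Lemma~\ref{lem:degree}, the mean $\bar Q\in\C(z)$ of the conjugates of $Q$ satisfies the same relation. So $(Q-\bar Q)\,dz^2$ is $\sigma$-invariant, hence zero, and $K=\C(z)$.

Let $\cM\subset\cK$ be the union of the function fields of all groups commensurable with $\Gamma$. It is $\sigma$-stable and Galois over each of these fields. By Proposition~\ref{prop:unif}, $K_0:=K\cap\cM$ equals $\C(X_G)$ for such a group $G$. Put $m=[K:K_0]=[K\cM:\cM]$. We have $[E:\sigma K_0]=Nm$, while $[K_0\,\sigma K_0:\sigma K_0]\ge N$ by ramification at $q=0$. Hence $[E\cM:\cM]\le m$, and $K\cM=E\cM=\sigma(K\cM)$.

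The branch points in $\HH$ of the finitely valued function $z(\tau)$ form a discrete periodic set that depends only on $K\cM$. This set is therefore invariant under $\gamma^{\pm1}$. So it has arbitrarily small periods, and is empty. The branches of $z$ are then meromorphic on $\HH$ and permuted by $G$, whence $z\in\cM$ and $K=K_0$. It follows that $E=\C(X_G)\C(X_{G^\gamma})=\C(X_H)$ and $[G^\gamma:H]=N$. As $G$ and $G^\gamma$ have equal covolume, $[G:H]=N$ too.
\end{proof}

\section{Groups and Coverings}\label{sec:groups}

Let $M$ be squarefree and prime to $D$. Let $X_0(D;M)$ be the curve of the group $\Gamma_0(D;M)$ defined in Table~\ref{tab}, and put $\psi(M)=\sum_{d\mid M}d$. When $D>1$ and $X_0(D)$ has genus zero, its Hauptmodul $t_D=q+\cdots$ with pole at the cusp $0$ is an eta product $\prod_{\delta\mid D}\eta(\delta\tau)^{r_\delta}$; see \cite{Maier09} and the appendix.

\begin{lemma}\label{lem:genus}
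{\rm(a)} $g(X_0(D;M))\ge g(X_0(D))$.

{\rm(b)} If $D>1$ and $g(X_0(D;M))=0$, then $\psi(M)$ divides every $r_\delta$, and
\[
t_{D;M}:=\prod_{d\mid M}t_D(d\tau)^{1/\psi(M)}
\]
is a Hauptmodul, with its pole at the cusp $0$.
\end{lemma}

\begin{proof}
For $d\mid M$, the involution $w_d$ is $\tau\mapsto d\tau$ followed by an element of $\Gamma_0(D)$. So $F\mapsto\sum_{d\mid M}d\,F(d\tau)$ maps weight-two cusp forms for $\Gamma_0(D)$ to those for $\Gamma_0(D;M)$. It preserves leading terms, which proves (a).

Likewise $\prod_{d\mid M}t_D(d\tau)$ is a function on $X_0(D;M)$. The $w_d$ permute the cusps of $X_0(DM)$ above $i\infty\in X_0(D)$ simply transitively, and also those above $0$. So this function has divisor $\psi(M)\,[(i\infty)-(0)]$. In genus zero it equals $t^{\psi(M)}$ for a Hauptmodul $t=q+\cdots$ with rational coefficients. These have bounded denominators, because $t$ is a modular function for $\Gamma_0(DM)$ without poles in $\HH$. By Gauss's lemma they are integers. So the exponents in $t=q\prod(1-q^k)^{c_k}$ are integers. Since $\psi(M)c_k=\sum_{\delta d\mid k}r_\delta$, M\"obius inversion gives $\psi(M)\mid r_\delta$.
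\end{proof}

The next proposition is the source of the restrictions on $N$. Its proof uses the description of Helling's groups by trees, for which see~\cite{Conway}. We write $\rad N$ for the product of the primes dividing $N$.

\begin{proposition}\label{prop:tree}
Let $G$ be commensurable with $\Gamma$, and $H=G\cap G^\gamma$.

{\rm(a)} $H$ is conjugate to a subgroup of some $\Gamma_0(N;M)$.

{\rm(b)} Suppose $[G:H]=N$. After conjugating $G$ and $\gamma$ by a rational affine map, $\gamma(\tau)=N\tau+b$ with $b\in\Z$, and
\[
G\le\Gamma_0(L;M),\qquad H=G\cap\Gamma_0(NL;M)=G^\gamma\cap\Gamma_0(NL;M),
\]
for some $L,M$ with $\rad L=\rad N$.
\end{proposition}

\begin{proof}
The group $PGL^+(2,\Q)\supset G$ acts on the Bruhat--Tits tree at each prime $p$. Its vertices are the balls in $\Q_p$. The balls $B_k=p^{-k}\Z_p$ form an axis from the end $0$ to the end $\infty$, and $\gamma^{-1}B_k=B_{k+n}$, where $n=v_p(N)$. The group $\Gamma_0(D;M)$ consists of the elements fixing the path $[B_0,B_{v_p(D)}]$ pointwise for all $p\nmid M$, and the midpoint of $[B_0,B_1]$ for all $p\mid M$. Given one ball for each $p$, almost always $\Z_p$, some map $\tau\mapsto\alpha(\tau-a)$ with $\alpha\in\Q_{>0}$, $a\in\Q$ sends each to $B_0$. It sends the ray from that ball towards $\infty$ to $B_0,B_1,\dots$.

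The orbits of $G$ are finite, so in each tree $G$ fixes a vertex or midpoint $o$, which can be taken to be $B_0$ for almost all $p$. Let $\bar o$ be its projection to the axis. If $p\mid N$, then $H$ fixes $[o,\gamma^{-1}o]\supset[\bar o,\gamma^{-1}\bar o]$, and hence some path $[B_k,B_{k+n}]$. Moving these paths and points to standard position proves (a).

For (b), rescale $\tau$ so that the stabilizers of $i\infty$ and $0$ in $G$ are generated by $T(\tau)=\tau+1$ and $V(\tau)=\tau/(c\tau+1)$. Put $H_k=\bigcap_{j=0}^k\gamma^{-j}G\gamma^j$ and $H_{-k}=\gamma^kH_k\gamma^{-k}$. Both have index at most $N^k$ in $G$. Since $\gamma^{-1}V\gamma=V^N$ and $\gamma T\gamma^{-1}=T^N$, the powers of $V$, respectively $T$, already give $N^k$ cosets. Thus
\begin{equation}\label{eq:factor}
G=\langle V\rangle H_k=\langle T\rangle H_{-k},\qquad G^\gamma=\langle T^{1/N}\rangle H .
\end{equation}

Let $p\mid N$, and put $l_p=v_p(c)$. The vertex $B_k$ is fixed by $T$ iff $k\ge0$, and by $V$ iff $k\le l_p$. Each of $T,V$ fixes $o$ and an end of the axis, hence fixes $\bar o$. So $l_p\ge0$ and $\bar o\in[B_0,B_{l_p}]$. For large $k$, the path $[\bar o,\gamma^{-k}\bar o]$ fixed by $H_k$ contains $B_{l_p}$. So $G$ fixes $B_{l_p}$, by~\eqref{eq:factor}. Symmetrically, $G$ fixes $B_0$.

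If $l_p=0$, then $\langle T,V\rangle$ is transitive on the neighbours of $B_0$. But $H$ fixes $[B_0,B_n]$, so the orbit $GB_1=\langle V\rangle B_1$ omits $B_{-1}$. Hence $l_p\ge1$. Put $L=\prod_{p\mid N}p^{l_p}$.

Let $p\nmid N$. Then $V$ has the same fixed points as $V^N\in H$, and $T^{1/N}$ the same as $T\in H$. By \eqref{eq:factor}, the groups $G,H,G^\gamma$ have the same fixed set, which is therefore $\gamma$-stable. Choose $o$ to be its point nearest to $B_0$. Then $\gamma$ fixes $o$. Let $M$ be the product of the primes $p\nmid N$ at which $o$ is a midpoint.

Now move to standard position, using the ball $B_0$ for $p\mid N$, and otherwise $o$ or the smaller ball of its edge. Then $G\le\Gamma_0(L;M)$, and $\gamma$ becomes $N\tau+b$ with $b=(N-1)\alpha a$. For $p\mid N$ we have $\alpha,a\in\Z_p$, and for $p\nmid N$ the new $\gamma$ fixes $\Z_p$. So $b\in\Z$. Hence $\Gamma_0(L;M)\cap\Gamma_0(L;M)^\gamma=\Gamma_0(NL;M)$, and this group contains $H$. It contains the conjugate of $V^j$ or of $T^{j/N}$ only if $N\mid j$, since it fixes $B_0$ and $B_{l_p+n}$ for $p\mid N$. So its intersections with $G$ and $G^\gamma$ have index at least $N$ in these groups, and equal $H$.
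\end{proof}

\section{Key Results}\label{sec:key}

Let $\phi$ be admissible and tight, of genus $g$. Take $G,H,L,M$ from Propositions \ref{prop:haupt} and~\ref{prop:tree}(b), and put
\[
X_0=X_0(L;M),\qquad Y_0=X_0(NL;M).
\]
Let $\pi_1,\pi_2:Y_0\to X_0$ be the maps of degree $N$ induced by $\tau\mapsto\tau$ and $\tau\mapsto N\tau$. Then $g(X_0)=0$ and $g(Y_0)\le g$. Proposition~\ref{prop:tree}(b) says that \emph{$X_H\to Y_0$ is the pullback of $X_G\to X_0$ along $\pi_1$, and also along $\pi_2$}.

Let $m$ be the degree of these two coverings. Write $\rho_P\in\mathfrak S_m$ for the local monodromy over a point $P$ of $X_0$ or $Y_0$, and $|\rho|$ for $m$ minus the number of cycles of $\rho$. Branching occurs only over cusps and elliptic points, and $\rho_P^k=1$ at an elliptic point of order $k$. If $\pi_1,\pi_2$ have ramification indices $e_1,e_2$ at $y\in Y_0$, then
\begin{equation}\label{eq:conj}
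\rho_y\sim\rho_{\pi_1(y)}^{\,e_1}\sim\rho_{\pi_2(y)}^{\,e_2},
\end{equation}
where $\sim$ denotes conjugacy. The Hurwitz formula gives
\begin{equation}\label{eq:RH}
\sum_{P\in X_0}|\rho_P|=2m-2,\qquad \sum_{y\in Y_0}|\rho_y|=2g-2+m\,(2-2g(Y_0)).
\end{equation}
Recall that for $D>1$ the curve $X_0(D)$ has genus zero iff $D\le10$ or $D=12,13,16,18,25$. It has genus one iff $D=11,14,15,17,19,20,21,24,27,32,36,49$.

\begin{theorem}\label{thm:fifteen}
A substitution $R(x)\mapsto x^N/S(x)$ of the form \eqref{eq:RS} is admissible if and only if it is equivalent to one of the fifteen in Table~\ref{tab}. These are pairwise inequivalent. In particular, the possible degrees are $N=2,3,4,5,8$.
\end{theorem}

\begin{proof}
The rows are verified in Section~\ref{sec:explicit}. Here we show that there are no others.

Every prime factor of $NL$ is repeated, so Lemma~\ref{lem:genus}(a) gives $NL=4,8,16,9$ or $25$. The exponents of $t_{NL}$ have greatest common divisor $8,2,1,3,1$, respectively. By Lemma~\ref{lem:genus}(b), either $M=1$, or $(NL,M)$ is $(4,3)$, $(4,7)$ or $(9,2)$. The resulting triples $(N,L,M)$ are the eleven unstarred rows. This settles the case $m=1$, so assume $m>1$.

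Label points of $X_0,Y_0$ by the coordinates $z,x$ of the unstarred row, so that $\pi_1=R$ and $\pi_2=x^N/S$. The two sums in \eqref{eq:RH} are equal. Let $u,u'$ be the monodromies over $z=0,\infty$, and let $p=\rad N$. At $x=0,\infty$, relation \eqref{eq:conj} gives $u\sim u^N$ and $u'\sim u'^N$. So $u,u'$ have order prime to $p$. The multiplicities of the zeros of $R$ and $S$ are powers of $p$. Hence the monodromy has type $u$ at each zero of $R$, and type $u'$ at $\infty$ and each zero of $S$. Unless $L=8$, these points are all the cusps of $Y_0$.

If $R$ and $S$ have a common zero, it follows that $u\sim u'$. This covers every row except $(N,L)=(2,4),(2,8)$. For $(2,4)$, let $v$ be the monodromy over the third cusp $z=-1/16$. The identities
\[
1+16\pi_1=(1+8x)^2,\qquad 1+16\pi_2=(1+4x)^2/(1+8x)
\]
give $u'\sim v^2\sim u$.

\emph{Case 1: $M=1$ and $L=2,3,4$.} Besides $0,\infty$ there is one possible branch point on $X_0$, with monodromy $v$, say. If $Y_0$ has $s$ cusps, then
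\[
s|u|=2m-2=2|u|+|v| .
\]
For $NL=16$ we have $s=6$, and $|v|=\frac43(m-1)$ is impossible.

For $NL=8,9$ we have $s=4$. Then $m=2|u|+1$ is odd and $v$ is an $m$-cycle. This contradicts $v^2=1$ if $L=2$, and $v^2\sim u$ if $L=4$. If $L=3$ then $v^3=1$, so $m=3$ and $u$ is a transposition.

For $NL=4$ we have $s=3$ and $v^2=1$, so $|u|=|v|=\frac23(m-1)\le\frac m2$. Thus $m=4$, $u$ is a $3$-cycle, and $v$ is a double transposition.

In the two surviving cases, the centralizer of $v$ in $\mathfrak S_m$ is transitive on the permutations of the type of $u$. So the covering is unique, and is $X_0(6)\to X_0(N)$, with $N=3$ or $2$. Hence $X_H=X_0(6N)$. The identification of the two pullbacks is also unique, because a deck transformation of $X_H\to Y_0$ fixes the only unramified point above $x=0$, and so is trivial. Thus the two maps $X_H\to X_G$ are the standard ones. The germ $\phi$ is taken at one of the two cusps above $x=0$. These are interchanged by $w_{6/N}$, which commutes with both maps. So $\phi$ is equivalent to a row $\Gamma_0(6)$.

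\emph{Case 2: $(N,L)=(2,8)$.} Let $v,v'$ be the monodromies over the remaining cusps $z=-1/8,-1/4$. With $F=1+4x+8x^2$,
\[
1+8\pi_1=(1+4x)^2,\quad 1+4\pi_1=F,\quad 1+8\pi_2=\frac F{1+4x},\quad 1+4\pi_2=\frac{(1+2x)^2}{1+4x}.
\]
So both zeros of $F$ have monodromy $v\sim v'$, and $v^2\sim u'$. The second sum in \eqref{eq:RH} exceeds the first by $|u|+|u'|$. Hence $u=u'=v^2=1$, and $X_G$ is the double cover branched at $-1/8,-1/4$. That is, $G=\Gamma_1(8)$.

\emph{Case 3: $(N,L,M)=(3,3,2)$ or $(5,5,1)$.} Here $X_0$ has two cusps and two elliptic points, both of order two. As $N$ is odd, each elliptic point has an unramified preimage under $\pi_1$. The curve $Y_0$ has $N+1$ cusps, so the second sum exceeds the first by at least $(N-1)|u|$. Hence $u=1$, and $X_G$ is the double cover branched at the elliptic points. That is, $G=\Gamma_0(6)$ or $\Gamma_1(5)$, respectively.

\emph{Case 4: $N=L=2$ and $M=3,7$.} Here $S=1+ax$ with $a=4,2$. All elliptic points have order two, since $\Gamma_0(6)$ and $\Gamma_0(14)$ are torsion-free. Among them are the critical values $P_1=-1/4a$ of $\pi_1$ and $P_2=-4/a^2$ of $\pi_2$, which are distinct. Let $r$ be the sum of $|\rho_P|$ over the other elliptic points. Computing the second sum in \eqref{eq:RH} by each of $\pi_1,\pi_2$ and averaging gives
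\[
3|u|+|\rho_{P_1}|+|\rho_{P_2}|+2r=2|u|+|\rho_{P_1}|+|\rho_{P_2}|+r .
\]
So $|u|=r=0$, and $X_G$ is the double cover branched at $P_1,P_2$. Its two pullbacks have the same branch points, so $\pi_1^{-1}(P_2)=\pi_2^{-1}(P_1)$. These two-point sets have sums $-1/a$ and $-1/4$. Hence $a=4$ and $G=\Gamma_0(6)$.

In Cases 2--4 the group $G$ contains $\tau\mapsto\tau+1$, so $\gamma$ acts on its Hauptmodul as $\tau\mapsto N\tau$. Therefore $\phi$ is equivalent to the corresponding starred row.
\end{proof}

\begin{theorem}\label{thm:one}
Up to equivalence there are exactly six admissible tight substitutions of genus one and degree $N\ge5$. They are $z(\tau)\mapsto z(N\tau)$ for
\[
(N,z)=(5,t_{5;2}),\ (6,t_6),\ (7,t_7),\ (8,t_4),\ (9,t_3),\ (16,t_2).
\]
The second and third are those of Maier's sextic and septic identities.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:genus}(a), $(N,L)$ is one of $(5,5)$, $(6,6)$, $(7,7)$, $(8,2)$, $(8,4)$, $(9,3)$, $(16,2)$. If $16\mid NL$, then $X_0(8;M)$ has genus zero, since a weight-two cusp form $F$ on it would give two, $F(\tau)$ and $F(2\tau)$, on $Y_0$. So $M=1$. Similarly, $NL=27$ forces $g(X_0(9;M))=0$ and $M\le2$. For $L=5,6,7$, Lemma~\ref{lem:genus}(b) applied to $X_0$ leaves only $M=1$ and $(L,M)=(5,2),(7,3)$.

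The curves $X_0(54),X_0(50),X_0(147)$ have genera $4,2,11$. The involutions $w_2,w_2,w_3$ have $2,2,4$ fixed points on them, by the class number formula in~\cite{Ogg}. So $X_0(27;2),X_0(25;2),X_0(49;3)$ have genera $2,1,5$. There remain the six cases in the statement, where $g(Y_0)=1$, and two cases where $g(Y_0)=0$.

In the latter two, the sums in \eqref{eq:RH} must be $2m-2$ and $2m$. We use the notation of the previous proof. For $(5,5,1)$, the curves $X_0$ and $Y_0$ each have two elliptic points, and the sums differ by $4|u|\neq2$. For $(8,2,1)$ we get $m=3|u|$ and $|v|=\frac43m-2\le\frac m2$, which is impossible.

If $g(Y_0)=1$, then $X_H\to Y_0$ is unramified. By \eqref{eq:conj}, the order of $\rho_P$ divides every ramification index of $\pi_1$ or $\pi_2$ above $P$, and hence divides $N$. So there is no branching over the cusps $\tau=i\infty,0$. For $N=8,9,16$ only one possible branch point remains, so $m=1$. For $N=5,7$ the remaining points are elliptic, of order prime to $N$, so $m=1$. For $N=6$ the indices of $\pi_1,\pi_2$ above the cusp $1/d$, $d\mid6$, are $6/d$ and $d$ \cite[\S3]{Maier07}. These are coprime, so again $m=1$. The six substitutions are admissible by Remark~\ref{rem:converse}, and tight because $\pi_2$ has degree $N$.
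\end{proof}

\begin{theorem}\label{thm:all}
{\rm(a)} An admissible tight substitution of degree $N$ exists if and only if $\rad N\in\{2,3,5,6,7,10,13\}$. Its least possible genus is $g(X_0(N\rad N))$.

{\rm(b)} For every admissible tight substitution, $G$ is a congruence group.

{\rm(c)} There are finitely many functions $h_1,\dots,h_r$ with the following property. Every transcendental, differentially algebraic solution of an equation \eqref{eq:main} with $\phi$ tight, of any degree and genus, has the form $\alpha\cdot(h_j\circ\mu)^\kappa$, with $\alpha$ algebraic, $\mu$ a M\"obius transformation, and $\kappa\in\Q^\times$.
\end{theorem}

\begin{proof}
(a) Lemma~\ref{lem:genus}(a) gives $g(X_0(L))=0$ and $g\ge g(X_0(NL))$, and $\rad N$ divides $L$. Conversely, $z=t_{\rad N}$ gives an admissible tight substitution with curve $X_0(N\rad N)$.

(b) We use the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite[Theorem~1.0.1 and \S6.3]{CDT}, in the following form. Let $y$ be a modular function for a finite-index subgroup of $\Gamma$, holomorphic on $\HH$, whose expansion at $i\infty$ has algebraic integer coefficients. Then $y$ is invariant under a congruence subgroup.

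Work in the coordinate $\tau$ of Proposition~\ref{prop:tree}(b), and put $t=t_{L;M}\in q\Z[[q]]$. The covering $X_G\to X_0$ is branched only over algebraic values of $t$, so it is defined over a number field. Hence $\C(X_G)=\C(t,y)$ with $y$ integral over $\mathcal O[t]$, where $\mathcal O$ is the ring of integers of a number field. Then $y$ is holomorphic on $\HH$, and is a power series in some root $\mathfrak q$ of $q$, with coefficients in a number field. The map $\gamma$ acts by $\mathfrak q\mapsto\zeta\mathfrak q^N$, with $\zeta$ a root of unity.

Because $X_H$ is the pullback of $X_G$ along $\pi_2$, the function $y$ is a rational expression in $t$, $t\circ\gamma$ and $y\circ\gamma$. By linear algebra, the expression can be taken to have algebraic coefficients. Fix a finite place. By Eisenstein's theorem, $y$ converges there on some disc $|\mathfrak q|<r<1$. The rational expression continues $y$ meromorphically to $|\mathfrak q|<r^{1/N}$, and by iteration to the open unit disc. Being integral over $\mathcal O[t]$, it has no poles on that disc, and $|y|\le1$. So its coefficients are integral at every finite place. The theorem applies, and $G$ contains a principal congruence subgroup.

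(c) By Thompson~\cite{Thompson}, the genus-zero congruence groups commensurable with $\Gamma$ fall into finitely many conjugacy classes. Each has finitely many cusps. A group and a cusp determine $z$ up to a M\"obius transformation, and hence determine $w/z$, as a function of $z$, up to that transformation and a rational factor. Now apply Proposition~\ref{prop:schwarz}.
\end{proof}

\begin{theorem}\label{thm:loose}
Let $\phi$ be any substitution of degree $N$. Suppose the solution $h$ of \eqref{eq:main} is transcendental and satisfies $h''+P_1h'+P_0h=0$ with $P_0,P_1\in\C(z)$. Then $\phi$ has genus at least $g(X_0(N))$, and this bound is attained for every $N$. In particular, rational arguments are possible exactly when $N\le10$ or $N=12,13,16,18,25$.
\end{theorem}

\begin{proof}
Put $y=w'/w$. By Proposition~\ref{prop:schwarz}, $y$ is transcendental over $\cK$, and $h'/h=\beta+\kappa y$ with $\beta\in\cK$. Also $y'=-Q(z)-y^2/2$. Substitute in the Riccati equation for $h'/h$, and equate the coefficients of $y^2,y,1$ to zero. This gives in turn $\kappa=\frac12$, $\beta=-P_1/2$ and $Q(z)\in\C(z)$. By Proposition~\ref{prop:unif}, $\C(z)\supset\C(X_G)$, and so $\C(z,\phi)\supset\C(X_H)$ with $H=G\cap G^\gamma$. The bound follows from Proposition~\ref{prop:tree}(a) and Lemma~\ref{lem:genus}(a). It is attained by $z=1/j$, by Remark~\ref{rem:converse}.
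\end{proof}

\section{Explicit Formulas}\label{sec:explicit}

\begin{proposition}
Each row of Table~\ref{tab} parametrizes $z(\tau)\mapsto z(N\tau)$ for a Hauptmodul $z=q+\cdots$ of the group shown. The rows are admissible and pairwise inequivalent.
\end{proposition}

\begin{proof}
In the unstarred rows, $X_0(NL;M)$ has genus zero. This is clear except for $X_0(4;7)$, where it holds because $w_7$ is the hyperelliptic involution of $X_0(28)$ \cite{Ogg}. Take $z=t_{L;M}$ and $x=t_{NL;M}$. The maps $\pi_1,\pi_2$ have ramification indices $1,N$ at $\tau=i\infty$, and $N,1$ at $\tau=0$. So $z(\tau)$ is a polynomial of degree $N$ in $x$, and $x^N/z(N\tau)$ is one of degree $N-1$. Their coefficients are read from the first $N$ terms of the eta products. For $M=1$ they are those of \cite{Maier07,Maier09}, rescaled. For $M>1$ the expansions are
\begin{align*}
t_{2;3}&=q+6q^2+\cdots,&t_{4;3}&=q+2q^2+\cdots,\\
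t_{2;7}&=q+3q^2+\cdots,&t_{4;7}&=q+q^2+\cdots,\\
t_{3;2}&=q+4q^2+18q^3+\cdots,&t_{9;2}&=q+q^2+3q^3+\cdots.
\end{align*}

For $\Gamma_0(6)$ the same method gives
\begin{align*}
t_6&=t_{12}(1+2t_{12}),&t_6(2\tau)&=t_{12}^2/(1+6t_{12}),\\
t_6&=t_{18}(1+3t_{18}+3t_{18}^2),&t_6(3\tau)&=t_{18}^3/(1+6t_{18}+12t_{18}^2).
\end{align*}
The quadratic row results from $z=t_6/(1+8t_6)$, $x=t_{12}/(1+4t_{12})$. The cubic row results from $z=t_6/(1+9t_6)$, $x=t_{18}/(1+3t_{18})$.

For $\Gamma_1(8)$, define $z,x=q+\cdots$ by $t_8=z/(1-6z+z^2)$ and $t_{16}=x/(1-2x-x^2)$. The first is the double cover branched at $t_8=-1/8,-1/4$. Substituting in the row $\Gamma_0(8)$ gives $z=x(1-x)/(1+x)$ and $z(2\tau)=x^2$. The row $\Gamma_1(5)$ is Ramanujan's relation between $z=r(\tau)^5$ and $x=r(5\tau)$, where $r$ is the Rogers--Ramanujan continued fraction~\cite{Duke}.

Admissibility follows from Remark~\ref{rem:converse}. By the uniqueness of the B\"ottcher coordinate, equivalent rows have conjugate groups. Groups listed with the same $N$ differ in covolume or number of cusps, except for $\Gamma_0(6)$ and $\Gamma_0(8)$. Their cusps are $z=0,\infty,\frac18,-1$ and $z=0,\infty,-\frac18,-\frac14$, and only the second quadruple is harmonic.
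\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
For $a\neq0$ let $\phi_a=z^2-3az^3+\cdots$ be the substitution with $S=1+ax$ and $R=xS$. For any quadratic pair let $x_1$ be the second zero of $R$, and put $\tilde R=x^2/S$. For $\phi_a$, the point $x_1$ is not critical for $\tilde R$, and $\tilde R(x_1)=\infty$ is a critical value of $R$. The first property fails in the rows $\Gamma_0(4),\Gamma_0(8)$, and the second in the row $\Gamma_1(8)$. An equivalence between $\phi_a$ and $\phi_b$ must fix $\tilde R(x_1)=\infty$, so it is a scaling, and then $a=b$. By Theorem~\ref{thm:fifteen}, $\phi_a$ is admissible exactly when $a\in\{-2,2,4,16\}$.

Suppose $h$ is algebraic, of degree $d$. By Lemma~\ref{lem:degree}, its norm $n\in\C(z)$ satisfies $n(R)=S^{-d}\,n(\tilde R)$. Comparing leading terms as $x\to\infty$ shows that $n$ has a zero of order $d$ at $\infty$, and that $a^d=1$. This was excluded, which proves necessity.

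For the four listed values, $z=\infty$ is a cusp of $G$. Multiplying $w^{12}$ by a rational function of $z$ gives a modular form $F=1+O(q)$ that vanishes only there, say to order $k>0$. Comparing divisors gives $F(\tau)/F(2\tau)=(1+ax)^{-k}$. So $h^k=F$, and $h$ is differentially algebraic.
\end{proof}

\begin{remark}\label{rem:CGSZ}
One family studied in \cite[Example~1]{CGSZ} is
\[
\frac1{(1+a^2z)^2}\,f\Bigl(\frac z{(1+a^2z)^3}\Bigr)=\frac1{(1+az)^2}\,f\Bigl(\frac{z^2}{(1+az)^3}\Bigr).
\]
A numerical search for congruences singled out $a=-2,2,4,16$, and an algebraic solution at $a=-1$. If $J(z)$ is the left argument, then the right one is $J(\phi_a(z))$. So $f\circ J$ solves \eqref{eq:main} with $\phi=\phi_a$. Hence no other complex $a$ makes $f$ both transcendental and differentially algebraic.
\end{remark}

\section{Possible Extensions}\label{sec:ext}

We have not listed the tight substitutions of genus one with $N\le4$, nor the finite set of functions in Theorem~\ref{thm:all}(c). Proposition~\ref{prop:tree} and Theorem~\ref{thm:all}(b) reduce both tasks to a search among the congruence groups of genus zero.

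Without tightness, $\{\tau,z\}$ need not be rational in $z$. This is why Theorem~\ref{thm:loose} assumes a second-order equation. We do not know whether its bound holds for every admissible substitution.

\appendix
\section*{Appendix. Hauptmoduln}

With $[k]=\eta(k\tau)$, the Hauptmoduln needed explicitly are the following \cite{Maier07,Maier09}. Each is normalized to begin $q+\cdots$.
\begin{align*}
t_2&=\frac{[2]^{24}}{[1]^{24}},&
t_3&=\frac{[3]^{12}}{[1]^{12}},&
t_4&=\frac{[4]^{8}}{[1]^{8}},\\
t_5&=\frac{[5]^{6}}{[1]^{6}},&
t_6&=\frac{[2][6]^{5}}{[1]^{5}[3]},&
t_7&=\frac{[7]^{4}}{[1]^{4}},\\
t_8&=\frac{[2]^2[8]^{4}}{[1]^{4}[4]^2},&
t_9&=\frac{[9]^{3}}{[1]^{3}},&
t_{12}&=\frac{[2]^2[3][12]^{3}}{[1]^{3}[4][6]^2},\\
t_{16}&=\frac{[2][16]^{2}}{[1]^{2}[8]},&
t_{18}&=\frac{[2][3][18]^{2}}{[1]^{2}[6][9]},&
t_{25}&=\frac{[25]}{[1]}.
\end{align*}

\end{document}
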